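\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\N}{{\bf N}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\eb}{\mathbf{e}}

\numberwithin{equation}{section}

\title[A short existence theory for the magma equation]{A short existence theory for the magma equation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The magma equation is a degenerate dispersive model for the porosity of partially molten rock. Ambrose, Simpson, Wright and Yang proved that it is locally well-posed and has radial solitary waves in dimensions two and higher. We give short, self-contained proofs of both theorems, under weaker hypotheses. The main simplification concerns the solitary waves, which we obtain from the sign of a single coefficient in a second order equation for the slope of the profile divided by the radius. The argument covers every permeability exponent $n\ge2$ and every normalized speed $0<c<n$.
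\end{abstract}

\maketitle

\section{Introduction}

Partially molten rock in the Earth's mantle is commonly modeled as a two-phase medium, in which melt percolates through a solid matrix that itself creeps like a very viscous fluid \cite{McK,SS}. A striking prediction of such models is that pockets of excess melt can rise without changing shape. This paper concerns the simplest model in which that happens.

\subsection{The Scalar Magma Equation}

Suppose that the melt fraction is small, that the viscosities are constant, and that melting and large scale shear are negligible. The two-phase system then reduces to the \emph{magma equation}
\begin{equation}\label{magma}
  \phi_t+\partial_{x_d}(\phi^n)-\nabla\cdot(\phi^n\nabla\phi_t)=0
\end{equation}
for the rescaled porosity $\phi(\xb,t)>0$; a derivation is given in \cite[\S1.1]{ASWY}. Gravity acts along the $x_d$ axis, and $\phi^n$ is the permeability of the matrix.

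\subsection{Properties of the Equation and Earlier Work}

For given $\phi$, equation \eqref{magma} is a second order elliptic equation for $\phi_t$, which degenerates as $\phi\to0$. Thus a positive lower bound on $\phi$ is needed both for the initial value problem and for traveling waves.

In one dimension, solitary waves are found by quadrature \cite{NM}, and Simpson, Spiegelman and Weinstein \cite{SSW} solved the initial value problem by a contraction argument. In two and three dimensions, radially symmetric waves were first computed numerically \cite{SS,BL,WS,SiSp}. Their existence was proved by Ambrose, Simpson, Wright and Yang \cite{ASWY}, together with local well-posedness on $\R^d$ and $\T^d$. Bachmayr, Boisser\'ee and Kreusser \cite{BBK} later treated related models with rough data on bounded domains. We know of no other proof that the multidimensional waves exist.

The construction of the waves in \cite{ASWY} integrates a third order profile equation twice and builds three comparison functions. A shooting argument then rests on the relative positions of their zero curves. This requires calculations, omitted there, which impose the lower bound $1.55$ on the normalized speed.

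\subsection{Main Results}

We reprove the two main theorems of \cite{ASWY}, using none of the lemmas of that paper.

\begin{theorem}\label{t:wp}
Let $\Omega$ be $\R^d$ or $\T^d$, let $n\in\R$, and let $s>d/2+1$ be an integer. Set
\[
  U=\{f\in 1+H^s(\Omega): f>0,\ 1/f\in L^\infty(\Omega)\}.
\]
For each $\phi_0\in U$, equation \eqref{magma} has a unique maximal solution $\phi\in C^1((T_\alpha,T_\omega);U)$, $T_\alpha<0<T_\omega$, with $\phi(0)=\phi_0$. On compact time intervals it depends continuously on $\phi_0$ in the $H^s$ norm. Either $T_\omega=+\infty$ or
\begin{equation}\label{blowup}
  \lim_{t\to T_\omega^-}\bigl(\|\phi(t)-1\|_{H^s}+\|1/\phi(t)\|_{L^\infty}\bigr)=+\infty,
\end{equation}
and the corresponding alternative holds at $T_\alpha$.
\end{theorem}

\begin{theorem}\label{t:sw}
Let $d\in\N$, $n\ge2$ and $0<c<n$. There is a smooth function $Q:[0,\infty)\to\R$ such that:
\begin{enumerate}
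\item $Q(0)=1$, $Q_r(0)=0$ and $Q_{rr}(0)<0$;
\item $Q_r<0$ on $(0,\infty)$;
\item $Q(r)$ tends to a limit in $(0,1)$ as $r\to\infty$;
\item for each $\bar q_0>0$, with $\bar c=\bar q_0^{\,n-1}c$, the function
\[
  \phi(\xb,t)=\bar q_0\,Q\bigl(\bar q_0^{-n/2}|\xb-\bar c\,t\,\eb_d|\bigr)
\]
is a smooth solution of \eqref{magma}.
\end{enumerate}
\end{theorem}

These contain Theorems 1.1 and 1.2 of \cite{ASWY}, which assume, respectively, that $s>d/2+\lfloor d/2\rfloor+2$, and that $n\in[2,3]$ and $c\in[1.55,n)$.

For Theorem \ref{t:wp} we keep the plan of \cite{SSW,ASWY}, which is to solve for $\phi_t$ and apply Picard's theorem. The only real change is in the elliptic step. One a priori estimate and the classical method of continuity replace the separate regularity theorems for $\T^d$ and $\R^d$ and the bootstrap that follows them.

For Theorem \ref{t:sw} we shoot in $Q_{rr}(0)$, as \cite{ASWY} does, but we take a multiple of $-Q_r/r$ as the unknown. It solves a second order equation in divergence form, and the sign of one coefficient does the work of all the comparison functions. Two of the tools are classical. Shooting with a pair of disjoint open sets is familiar from Berestycki, Lions and Peletier \cite{BLP}, and passing to $Q_r/r$ is the usual separation of a first spherical harmonic, which raises the effective dimension by two.

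\subsection{Outline}
Theorem \ref{t:wp} is proved in Section \ref{s:wp} and Theorem \ref{t:sw} in Section \ref{s:sw}. The two sections are independent. Section \ref{s:disc} comments on the range of speeds.

\section{Well-posedness}\label{s:wp}

Write $\|u\|_k=\|(1-\Delta)^{k/2}u\|_{L^2(\Omega)}$. The set $U$ is the union, over $M\ge1$, of the sets
\[
  U_M=\{f\in 1+H^s:\ \|f-1\|_s\le M,\ f\ge 1/M\},
\]
each of which is convex and contains $1$. Constants $C_M$ depend only on $M$, $s$, $\Omega$ and the exponents involved.

We use the following textbook facts \cite[Ch.~13, \S\S2--3]{Taylor}. For an integer $k>d/2$, the space $H^k$ is an algebra and embeds in $L^\infty$. Moreover, if $F\in C^\infty(\R)$ and $F(0)=0$, then $u\mapsto F(u)$ maps bounded subsets of $H^k$ to bounded subsets of $H^k$. Consequently, for each $p\in\R$,
\begin{equation}\label{powers}
  \|f^p-1\|_s\le C_M,\qquad \|f^p-h^p\|_s\le C_M\|f-h\|_s
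  \qquad(f,h\in U_M).
\end{equation}
For the first bound, take $F(u)=(1+u)^p-1$ on $u\ge 1/M-1$ and extend it smoothly. The second follows from the first and the identity $f^p-h^p=p(f-h)\int_0^1(h+\theta(f-h))^{p-1}\,d\theta$.

\subsection{The Elliptic Estimate}

For $a\in U$ let $L_au=u-\nabla\cdot(a\nabla u)$. This is a bounded operator from $H^{s+1}$ to $H^{s-1}$. Multiplying by $u$ and integrating by parts gives
\begin{equation}\label{L2}
  \|u\|_0\le\|L_au\|_0\qquad(u\in H^2).
\end{equation}

\begin{proposition}\label{p:ell}
If $a\in U_M$, then $L_a:H^{s+1}\to H^{s-1}$ is bijective and
\begin{equation}\label{ell}
  \|u\|_{s+1}\le C_M\|L_au\|_{s-1}\qquad(u\in H^{s+1}).
\end{equation}
\end{proposition}

\begin{proof}
We have $-\Delta u=a^{-1}(L_au-u+\nabla a\cdot\nabla u)$. Since $H^{s-1}$ is an algebra, \eqref{powers} with $p=-1$ yields
\[
  \|u\|_{s+1}=\|u-\Delta u\|_{s-1}\le C_M\bigl(\|L_au\|_{s-1}+\|u\|_s\bigr).
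\]
By Plancherel's theorem, $\|u\|_s\le\epsilon\|u\|_{s+1}+C_\epsilon\|u\|_0$ for every $\epsilon>0$. Taking $\epsilon$ small and using \eqref{L2}, we obtain \eqref{ell}.

Since $U_M$ is convex, \eqref{ell} holds with one constant for all the operators $(1-\theta)L_1+\theta L_a=L_{1-\theta+\theta a}$, $0\le\theta\le1$. The method of continuity \cite[Theorem 5.2]{GT} states that if a segment of bounded operators between Banach spaces is uniformly bounded below and one endpoint is onto, then so is the other. As $L_1=1-\Delta$ is onto, so is $L_a$.
\end{proof}

\subsection{The Equation as an ODE in $H^s$}

\begin{proof}[Proof of Theorem \ref{t:wp}]
Equation \eqref{magma} reads $L_{\phi^n}\phi_t=-\partial_{x_d}(\phi^n)$, and $L_{\phi^n}$ is injective on $H^2\supset H^s$ by \eqref{L2}. So for $\phi$ of class $C^1$ with values in $U$, \eqref{magma} is equivalent to
\[
  \phi_t=N(\phi):=-L_{\phi^n}^{-1}\,\partial_{x_d}(\phi^n).
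\]
Let $\phi,\psi\in U_M$. By \eqref{powers}, $\phi^n$ and $\psi^n$ lie in a set $U_{M'}$ with $M'$ depending only on $M$, so \eqref{ell} gives $\|N(\psi)\|_{s+1}\le C_M$. Subtracting the equations for $N(\phi)$ and $N(\psi)$, we find
\[
  L_{\phi^n}\bigl(N(\phi)-N(\psi)\bigr)
  =\nabla\cdot\bigl[(\phi^n-\psi^n)(\nabla N(\psi)-\eb_d)\bigr].
\]
Hence $\|N(\phi)-N(\psi)\|_{s+1}\le C_M\|\phi-\psi\|_s$, by \eqref{ell} and \eqref{powers}. In particular, $N:U_M\to H^s$ is bounded and Lipschitz.

Because $H^s$ embeds in $L^\infty$, there is $\delta_M>0$ such that the closed $H^s$ ball of radius $\delta_M$ about any point of $U_M$ lies in $U_{2M}$. Picard's theorem in Banach spaces \cite[Ch.~3]{Zeidler} now gives a unique maximal solution, depending continuously on the data. It also shows that data in $U_M$ yield a solution for $|t|\le\tau_M$, where $\tau_M>0$ depends only on $\delta_M$ and on the bound and Lipschitz constant of $N$ on $U_{2M}$. If $T_\omega<\infty$, it follows that $\phi(t)\notin U_M$ whenever $t>T_\omega-\tau_M$. Since $M$ is arbitrary, this is \eqref{blowup}. The same argument applies at $T_\alpha$.
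\end{proof}

\section{Solitary Waves}\label{s:sw}

Fix $n\ge2$ and $0<c<n$. We look for a solution of \eqref{magma} of the form
\[
  \phi=q(z),\qquad z=\tfrac12|\yb|^2,\qquad \yb=\xb-ct\,\eb_d.
\]
Primes denote derivatives in $z$. Write $cq'=-\lambda w$, where $w(0)=1$ and the constant $\lambda$ will be the shooting parameter. Then $\phi_t=\lambda y_dw$ and $\partial_{x_d}(\phi^n)=y_d(q^n)'$. From $\nabla(y_dw)=w\,\eb_d+y_dw'\,\yb$ we get
\[
  \nabla\cdot\bigl(q^n\nabla(y_dw)\bigr)
  =y_d\bigl[2z(q^nw')'+(d+2)q^nw'+(q^n)'w\bigr].
\]
Since $(q^n)'=-\frac nc\lambda q^{n-1}w$, equation \eqref{magma} is satisfied if
\begin{equation}\label{IVP}
  cq'=-\lambda w,\qquad 2z(q^nw')'+(d+2)q^nw'=Gw,\qquad q(0)=w(0)=1,
\end{equation}
where
\begin{equation}\label{G}
  G=1-\frac nc\,q^{n-1}(1-\lambda w).
\end{equation}
We study \eqref{IVP} for $\lambda\in[0,1]$. Its second equation can be written as
\begin{equation}\label{flux}
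  P'=\tfrac12z^{d/2}Gw,\qquad P:=z^{d/2+1}q^nw'.
\end{equation}

\begin{lemma}\label{l:ivp}
For each $\lambda\in[0,1]$, problem \eqref{IVP} has a unique smooth solution with $q>0$ on a maximal interval $[0,Z)$, where $Z=Z(\lambda)\in(0,\infty]$. If $q$, $1/q$ and $w$ are bounded, then $Z=\infty$. If $0<z_0<Z(\lambda)$, then for all nearby parameters the solution exists on $[0,z_0]$, and it depends continuously on the parameter in $C^1([0,z_0])$.
\end{lemma}

\begin{proof}
Integrating \eqref{flux} from $0$ turns the equations into
\begin{equation}\label{volterra}
  q'(z)=-\frac\lambda c\,w(z),\qquad
  w'(z)=\frac1{2q(z)^n}\int_0^1\theta^{d/2}(Gw)(\theta z)\,d\theta,
\end{equation}
which has no singularity at $z=0$. Abbreviate this as $X'=\mathcal F_\lambda(X)$, with $X=(q,w)$. Let $K$ be the set of continuous $X$ on $[0,\epsilon]$ with $|q-1|\le\frac12$ and $|w-1|\le\frac12$. In the supremum norm, $\mathcal F_\lambda(X)$ is bounded and Lipschitz in $(\lambda,X)\in[0,1]\times K$, with constants independent of $\epsilon$. So for small $\epsilon$ the map $X\mapsto(1,1)+\int_0^z\mathcal F_\lambda(X)$ is a contraction of $K$, uniformly in $\lambda$. Its fixed point depends continuously on $\lambda$, and by \eqref{volterra} so does the derivative of the fixed point. The fixed point is smooth because $\mathcal F_\lambda$ preserves $C^k$ regularity for every $k$.

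For $z\ge\epsilon$ and $q>0$, the triple $(q,w,P)$ solves a smooth first order system, and the remaining claims follow from the standard theory of such systems. Note that on a bounded interval, bounds on $q$ and $w$ give a bound on $P$ by \eqref{flux}.
\end{proof}

\begin{proposition}\label{p:wave}
For some $\lambda\in(0,1)$ we have $Z=\infty$, $w>0$ on $[0,\infty)$, and $\inf q>0$.
\end{proposition}

Theorem \ref{t:sw} follows at once. Put $Q(r)=q(r^2/2)$, so that $Q_r=-(\lambda/c)\,r\,w(r^2/2)$. This gives properties (1)--(3), and (4) with $\bar q_0=1$. The rest of (4) holds because \eqref{magma} is invariant under the scaling $\phi(\xb,t)\mapsto\bar q_0\,\phi(\bar q_0^{-n/2}\xb,\bar q_0^{\,n/2-1}t)$.

\subsection{Proof of Proposition \ref{p:wave}}

The first of the next two lemmas selects $\lambda$. The second shows that the selected porosity stays away from zero. Together they prove the proposition.

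\begin{lemma}\label{l:shoot}
For some $\lambda\in(0,1)$ we have $w>0$ and $w'\le0$ on $[0,Z)$.
\end{lemma}

\begin{proof}
Define two sets of parameters $\lambda\in[0,1]$:
\begin{align*}
  A&=\{\lambda: w \text{ takes a negative value on } (0,Z)\},\\
  B&=\{\lambda: \text{for some } z_0\in(0,Z),\ w>0 \text{ on }[0,z_0]\text{ and } w'(z_0)>0\}.
\end{align*}
Both are open in $[0,1]$, by Lemma \ref{l:ivp}.

If $\lambda=0$, then $q\equiv1$ and $2zw''+(d+2)w'+\kappa w=0$, where $\kappa=n/c-1>0$. Thus $w$ is a positive multiple of $\rho^{-d/2}J_{d/2}(\rho)$, where $\rho=\sqrt{2\kappa z}$ and $J_{d/2}$ is the Bessel function. This function changes sign, so $0\in A$. If $\lambda=1$, then $G(0)=1$ and $w'(0)=1/(d+2)>0$, so $1\in B$.

The sets are disjoint. Indeed, suppose that $\lambda\in A\cap B$, and take $z_0$ as in the definition of $B$. Then $P(0)=0<P(z_0)$, and $P$ must vanish somewhere beyond $z_0$, because $w$ later becomes negative. So $z_0$ lies in an interval $(z_1,z_2)$ on which $P>0$, with $P(z_1)=P(z_2)=0$. On this interval $w$ is positive and increasing, and $q$ is nonincreasing. Therefore
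\[
  q^{1-n}G=q^{1-n}-\frac nc(1-\lambda w)
\]
is nondecreasing there. By \eqref{flux}, this function has the same sign as $P'$. But $P'$ is positive somewhere in $(z_1,z_0)$ and negative somewhere in $(z_0,z_2)$, a contradiction.

Since $[0,1]$ is connected, some $\lambda\in(0,1)$ belongs to neither set. As $\lambda\notin A$, we have $w\ge0$. A zero of $w$ would then be a double zero of a nontrivial solution of the second equation in \eqref{IVP}, regarded as a linear equation on $(0,Z)$, which is impossible. Hence $w>0$, and $\lambda\notin B$ gives $w'\le0$.
\end{proof}

\begin{lemma}\label{l:lower}
For $\lambda$ as in Lemma \ref{l:shoot}, we have $\inf q>0$ and $Z=\infty$.
\end{lemma}

\begin{proof}
We have $0<w\le1$ and $P\le0$, and $q$ decreases from $1$. By Lemma \ref{l:ivp}, it is enough to exclude the possibility that $q(z)\to0$ as $z\to Z$. In that case $q(z)=\frac\lambda c\int_z^Zw$, and $G\to1$ by \eqref{G}. For $z$ so close to $Z$ that $G\ge\frac12$ on $[z,Z)$, equation \eqref{flux} and $P\le0$ give
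\[
  -P(z)\ \ge\ \int_z^ZP'\ \ge\ \frac14z^{d/2}\int_z^Zw\ =\ \frac{c}{4\lambda}\,z^{d/2}q(z).
\]
Dividing by $z^{d/2+1}q^n$, and using $q\le1$ and $n\ge2$, we obtain
\begin{equation}\label{key}
  -w'\ \ge\ \frac{c}{4\lambda}\,\frac1{zq^{n-1}}\ \ge\ \frac{c}{4\lambda}\,\frac1{zq}.
\end{equation}
The left side is integrable up to $Z$, since $w$ is monotone and bounded. The right side is not: if $Z=\infty$ this follows from $q\le1$, and if $Z<\infty$ it follows from $q(z)\le(Z-z)/c$. This contradiction proves the lemma.
\end{proof}

\section{Discussion}\label{s:disc}

The condition $c<n$ was used only to make the Bessel equation oscillate, but it cannot be relaxed. Suppose that a profile with properties (1)--(4) existed for some $c\ge n$, and put $\lambda=-cQ_{rr}(0)>0$. The associated functions would satisfy \eqref{flux} with $P(0+)=0$, $w>0$ and $0<q\le1$, so that $G>0$ by \eqref{G}. Then $P>0$, hence $w\ge1$, and $q\le1-\lambda z/c$ would become negative.

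No positive lower bound on $c$ is needed, because \eqref{key} excludes degeneration at every speed. The added range includes speeds met in computations. For instance, the wave with $d=n=3$ and speed $4$ on a unit background in \cite{SiSp} has maximum about $1.975$, which corresponds to $c\approx1.03$.

As in \cite{ASWY}, the speed is prescribed relative to the maximum of the profile rather than its limit at infinity. We have not addressed the uniqueness of the profile, its rate of decay, or global existence for the initial value problem.

\end{document}
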